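\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{A Short Proof of the Gaussian Approximation to the\\ Cox Score under Response Dependent Allocation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quotation}
\noindent{\it Abstract:}
Luo, Xu and Ying (2013) gave a Gaussian limit theorem for the Cox score, indexed by calendar time and entry time, when treatment allocation depends on earlier outcomes. We give a short proof under their conditions. The model is used only through the fact that a likelihood ratio has mean one. This identity yields both a central limit theorem and a modulus of continuity, and a summation over the sizes of the risk sets does the rest. The covariance of the two-parameter limit differs in general from the one originally stated, and an example shows that the correction is necessary. The Brownian approximation in calendar time is unaffected.
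\end{quotation}

\section{Introduction}

Inference in the Cox (1972) model rests on the partial likelihood score (Cox, 1975). At a single analysis, its limit law follows from martingale theory in survival time (Andersen and Gill, 1982). A trial that is monitored while patients are still entering requires the joint law of the scores at different calendar times. Brownian approximations for this purpose are due to Sellke and Siegmund (1983) and Slud (1984), and Gaussian random field limits to Gu and Lai (1991) and Bilias, Gu and Ying (1997). Kim and Tsiatis (2020) review the subject.

These results concern independent subjects, and independence is lost when allocation responds to outcomes. For designs of that kind, see Zhang and Rosenberger (2007) on parametric survival models, Zhu and Hu (2010) on sequential monitoring, and Xu, Lu and Song (2026) on regret bounds under the Cox model.

The closest work to ours is Luo, Xu and Ying (2013), referred to below as LXY and cited in its arXiv version. Their Theorem 3 gives the weak limit of the score under response dependent allocation. The proof uses martingales in calendar time and in entry time, and two tightness propositions based on inequalities of Doob, of Lenglart, L\'epingle and Pratelli, and of Gu and Lai. It then replaces the risk set average by its limit through two integrations by parts, and applies Rebolledo's central limit theorem.

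The aim of this paper is to prove the theorem more simply. We freeze the risk set average on a grid of $m$ survival times. When the $k$th last subject leaves the risk set, the average moves by $O(1/k)$. Freezing delays this move over an interval in which fewer than $k$ subjects are at risk, and so the noise in that interval is essentially of order $(k/nm)^{1/3}$. Summing over $k$ gives an error of order $m^{-1/3}$. The frozen score is a sum with a fixed number of terms and is easy to handle. One inequality then gives both tightness and the finite dimensional limits. No martingale inequality, martingale central limit theorem or entropy theorem is quoted.

The ingredients have well-known sources. Exponential martingales and chaining were combined for counting processes by van de Geer (1995) and Nishiyama (2000). Summing exponential bounds to obtain a self-normalized one is the method of mixtures; see de la Pe\~na, Klass and Lai (2004). Ending a chain by monotonicity is a classical device (Billingsley, 1968). From LXY we take the use of entry order and the idea of summing by parts against the risk set average. Our contribution is the freezing estimate and the resulting arrangement of the proof.

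Section 2 gives the model and the exponential identity. Section 3 proves the theorem and explains the correction to the covariance. Section 4 contains some discussion, and the freezing estimate is proved in the Appendix.

\section{Notation and model specification}

A study on $[0,\tau]$ enrolls $n\ge2$ subjects at times $0\le U_1<\dots<U_n\le\tau$, and $R(\vartheta)$ counts those with $U_i\le\vartheta$. Subject $i$ has a covariate $Z_i\in\mathbb R^p$, a survival time $T_i$ and a censoring time $C_i$, both measured from entry. All these variables may depend on $n$. With $\beta_0$ the true parameter and $\tilde T_i=T_i\wedge C_i$, put
\[
r_i=\exp(\beta_0^\top Z_i),\qquad Y_i(w)=I(\tilde T_i\ge w),\qquad N_i(w)=I(T_i\le w\wedge C_i).
\]
Let $\mathcal G_i$ be generated by $(U_j,Z_j,C_j)$ for $j\le i$ and $T_j$ for $j<i$. The model is that, given $\mathcal G_i$, the time $T_i$ has hazard $r_i\lambda_0(w)$, where $\lambda_0$ is bounded on $[0,\tau]$. This is the model of LXY with the entry times made explicit in the conditioning. It allows $Z_i$ to depend in any way on earlier subjects. Write
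\[
d\Lambda_i(w)=r_iY_i(w)\lambda_0(w)\,dw,\qquad M_i=N_i-\Lambda_i .
\]
Integrals without limits are over $(0,\tau]$, and $0/0=0$. The letter $c$ denotes a constant that may change from line to line and depends only on $p$, $\tau$, $\beta_0$ and the bounds on $\lambda_0$ and the covariates.

\subsection{Partial likelihood score process}

With $Z^{\otimes0}=1$, $Z^{\otimes1}=Z$ and $Z^{\otimes2}=ZZ^\top$, let
\[
S_{n,k}(\vartheta,w)=\frac1n\sum_{i:\,U_i\le\vartheta}Z_i^{\otimes k}r_iY_i(w),\qquad
\bar Z_n(t,w)=\frac{S_{n,1}(t-w,w)}{S_{n,0}(t-w,w)} .
\]
On $\mathcal D=\{(t,\vartheta):0\le\vartheta\le t\le\tau\}$ define
\begin{equation}\label{score}
\xi_n(t,\vartheta)=\frac1{\sqrt n}\sum_{i=1}^n\int[Z_i-\bar Z_n(t,w)]\,I\{U_i\le\vartheta\wedge(t-w)\}\,dM_i(w).
\end{equation}
This is the field $n^{-1/2}U_n(\beta_0;t,\vartheta)$ of LXY, written in survival time $w$. Its diagonal $\xi_n(t,t)$ is the normalized partial likelihood score at calendar time $t$.

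\subsection{An exponential identity along entry order}

Let $f=(f_i(w))$ be a bounded real array in which $f_i$ is jointly measurable with respect to $\mathcal G_i$ and the Borel sets. Put
\[
X_n(f)=\frac1{\sqrt n}\sum_i\int f_i\,dM_i,\qquad V_n(f)=\frac1n\sum_i\int f_i^2\,d\Lambda_i .
\]

\begin{lemma}\label{exp}
Suppose that the covariates are bounded by a constant.

$(a)$ If $|f|\le\sqrt n$, then $E\exp\{X_n(f)-V_n(f)\}\le1$.

$(b)$ If $f=f^{(n)}$ is bounded uniformly in $n$ and $V_n(f)$ tends in probability to a constant $\sigma^2$, then $X_n(f)$ converges in law to $N(0,\sigma^2)$.
\end{lemma}

\begin{proof}
Put $\gamma=f_i/\sqrt n$, $h=e^\gamma r_i\lambda_0$ and $x=C_i\wedge\tau$. The variable $\exp\{\int\gamma\,dN_i-\int(e^\gamma-1)\,d\Lambda_i\}$ is the likelihood ratio for changing the hazard of subject $i$ to $h$. Its conditional mean given $\mathcal G_i$ is
\[
\int_0^xh(w)e^{-\int_0^wh}\,dw+e^{-\int_0^xh}=1 .
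\]
Multiply these variables and condition successively on $\mathcal G_n,\dots,\mathcal G_1$. With $\phi(y)=e^y-1-y$, this gives
\begin{equation}\label{identity}
E\exp\{X_n(f)-Q_n(f)\}=1,\qquad Q_n(f)=\sum_i\int\phi(f_i/\sqrt n)\,d\Lambda_i .
\end{equation}
Part (a) follows from $\phi(y)\le y^2$ for $|y|\le1$.

For (b), fix a real $a$. Since $\Lambda_i(\tau)\le c$, the variable $Q_n(af)=a^2V_n(f)/2+O(n^{-1/2})$ is bounded uniformly in $n$ and tends to $a^2\sigma^2/2$ in probability. By \eqref{identity} for $2af$, the means $Ee^{2aX_n(f)}$ are bounded. By \eqref{identity} for $af$ and the Cauchy--Schwarz inequality,
\[
Ee^{aX_n(f)}-e^{a^2\sigma^2/2}=E\big[e^{aX_n(f)}\big(1-e^{a^2\sigma^2/2-Q_n(af)}\big)\big]\to0 .
\]
Convergence of the moment generating functions at every real $a$ implies convergence in law (Curtiss, 1942).
\end{proof}

\section{Large sample theory}

We first prove the limit theorem and then compare its covariance with the formula in LXY.

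\subsection{Weak convergence of score process}

The conditions are those of LXY.
\begin{itemize}
\item[C1] There is a constant $K>0$ with $|Z_i|\le K$ for all $i$ and $n$.
\item[C2] For $k=0,1,2$, the function $S_{n,k}$ converges in probability to a nonrandom function $\bar E_k$, uniformly over $\vartheta>0$, $w>0$, $\vartheta+w\le\tau$.
\end{itemize}
Set $\bar E_k(\vartheta,w)=0$ for $\vartheta\le0$. Let $g(t,w)=\bar E_1(t-w,w)/\bar E_0(t-w,w)$ for $w>0$, and $g(t,0)=0$. Weak convergence refers to the supremum norm.

\begin{theorem}\label{main}
Assume C1 and C2.

$(i)$ The process $\xi_n(t,t)$ converges weakly on $[0,\tau]$ to a continuous zero-mean Gaussian process $\xi$ such that, for $t_1\le t_2$,
\[
E[\xi(t_1)\xi(t_2)^\top]=\int_0^{t_1}\Big[\bar E_2-\frac{\bar E_1^{\otimes2}}{\bar E_0}\Big](t_1-w,w)\,\lambda_0(w)\,dw .
\]

$(ii)$ The field $\xi_n$ converges weakly on $\mathcal D$ to a continuous zero-mean Gaussian field $\tilde\xi$ with
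\begin{equation}\label{cov}
E[\tilde\xi(t_1,\vartheta_1)\tilde\xi(t_2,\vartheta_2)^\top]
=\int_0^{t_1\wedge t_2}\big[\tilde E_2-g_1\tilde E_1^\top-\tilde E_1g_2^\top+g_1g_2^\top\tilde E_0\big]\lambda_0(w)\,dw,
\end{equation}
where $g_l=g(t_l,w)$ and $\tilde E_k=\bar E_k(\vartheta_1\wedge\vartheta_2\wedge(t_1\wedge t_2-w),w)$.
\end{theorem}

\begin{remark}
By (i), $\xi$ has independent increments, and for $p=1$ it is a time-changed Brownian motion. LXY also assume $\liminf n^{-1}\sum_iP(\tilde T_i\ge\tau)>0$, which is not needed here.
\end{remark}

For the proof we rescale time so that $\tau=1$. We also replace each coordinate $z$ of each $Z_i$ by $(z+K)/2K$, keeping the numbers $r_i$. This preserves C2 and only rescales \eqref{score} and \eqref{cov}. Thus all covariates lie in $[0,1]^p$, and $1/c\le r_i\le c$.

Each $\bar E_k$ is a uniform limit of realizations of $S_{n,k}$. Its entries therefore lie in $[0,\bar E_0]$, are nondecreasing in $\vartheta$, and are nonincreasing in $w$. In particular, $g$ takes values in $[0,1]^p$. Put
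\[
\epsilon_n=\frac1n+\sup|S_{n,k}(\vartheta,w)-\bar E_k(\vartheta,w)|,\qquad
\omega(\delta)=\sup_{|\vartheta-\vartheta'|\le\delta}|\bar E_k(\vartheta,w)-\bar E_k(\vartheta',w)|,
\]
where the suprema run over $k\le2$, $0<w\le1$ and $\vartheta,\vartheta'\le1-w$. At most one subject enters at time $0$, so C2 gives $\epsilon_n\to0$ in probability. Moreover, $\omega(\delta)\to0$ as $\delta\to0$. To see this, fix $n$ and a sample point at which $\epsilon_n$ is small. If $\delta$ is less than every gap between its entry times, then $S_{n,k}(\vartheta,w)$ and $S_{n,k}(\vartheta',w)$ differ by at most one term, so $\omega(\delta)\le c\epsilon_n$.

Given an integer $m\ge1$, let $w^-$ be the largest multiple of $1/m$ strictly below $w$. Let $\xi_{n,m}$ be the field \eqref{score} with the nonrandom step function $g(t,w^-)$ in place of $\bar Z_n(t,w)$. The following estimate is proved in the Appendix.

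\begin{lemma}\label{freeze}
There are random variables $L_n$ with $EL_n\le c$ such that, for all $m\ge1$, all $\delta\ge0$ and all points of $\mathcal D$ with $|t-t'|\le\delta$ and $|\vartheta-\vartheta'|\le\delta$,
\begin{equation}\label{key}
|\xi_n(t,\vartheta)-\xi_{n,m}(t',\vartheta')|\le cL_n\big[m^{-1/3}+n^{-1/3}\log n+m\{\epsilon_n+\omega(\delta)\}^{1/3}\big].
\end{equation}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{main}]
We use the standard criterion for bounded processes on a compact subset of Euclidean space. If the finite dimensional laws converge and the processes are asymptotically uniformly equicontinuous in probability, then they converge weakly to a process with continuous paths (van der Vaart and Wellner, 1996, Theorems 1.5.4 and 1.5.7 and Addendum 1.5.8).

Compare both $\xi_n(t,\vartheta)$ and $\xi_n(t',\vartheta')$ with $\xi_{n,m}(t',\vartheta')$. This shows that the oscillation of $\xi_n$ over distances at most $\delta$ is at most twice the right side of \eqref{key}. Taking $m$ large, then $\delta$ small, and then $n$ large proves equicontinuity.

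Next choose nonrandom $m=m_n\to\infty$ so slowly that $m_n^3\epsilon_n\to0$ in probability. By \eqref{key} with $\delta=0$, we may replace $\xi_n$ by $\xi_{n,m}$. A finite linear combination $\sum_la_l^\top\xi_{n,m}(t_l,\vartheta_l)$ equals $X_n(f)$ for the uniformly bounded array
\[
f_i(w)=\sum_la_l^\top[Z_i-g(t_l,w^-)]\,I\{U_i\le\vartheta_l\wedge(t_l-w)\}.
\]
Expanding the square gives $V_n(f)=\sum_{l,l'}a_l^\top\Sigma_n^{ll'}a_{l'}$. Here $\Sigma_n^{ll'}$ is the integral \eqref{cov} for the points $l$ and $l'$, with $S_{n,k}$ in place of $\bar E_k$ in $\tilde E_k$, and with $g(\cdot,w^-)$ in place of $g(\cdot,w)$.

Undoing the first substitution costs $O(\epsilon_n)$. For the second, the functions $w\mapsto\bar E_k(t-w,w)$ have monotone entries. Hence $g(t,w^-)\to g(t,w)$ for almost every $w$ with $\bar E_0(t-w,w)>0$. Where $\bar E_0(t_l-w,w)$ or $\bar E_0(t_{l'}-w,w)$ is zero, all the $\tilde E_k$ vanish. By bounded convergence, $\Sigma_n^{ll'}$ tends in probability to \eqref{cov}. Lemma \ref{exp}(b) and the Cram\'er--Wold device complete the proof of (ii).

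For (i), take $\vartheta_l=t_l$ with $t_1\le t_2$. Then $\tilde E_k=\bar E_k(t_1-w,w)$ and $\tilde E_1=g_1\tilde E_0$, so the last two terms in \eqref{cov} cancel.
\end{proof}

\subsection{Covariance function of the limit}

Part (i) is exactly as stated by LXY. In part (ii), for $t_1\le t_2$, their integrand is
\[
\tilde E_2-2g_1\tilde E_1^\top+g_1^{\otimes2}\tilde E_0 .
\]
For $p>1$ we read the middle term symmetrically, as $-g_1\tilde E_1^\top-\tilde E_1g_1^\top$. Then \eqref{cov} minus their covariance is
\begin{equation}\label{diff}
\int_0^{t_1}(\tilde E_1-g_1\tilde E_0)(g_1-g_2)^\top\lambda_0(w)\,dw .
\end{equation}
The two formulas thus agree if $t_1=t_2$, if $\vartheta_1\wedge\vartheta_2=t_1$, or if $g(t,w)$ does not depend on $t$ where $\bar E_0(t-w,w)>0$.

They do not agree in general, even for independent subjects. Take $\tau=p=1$, $\beta_0=0$, $\lambda_0=1$, no censoring, and $Z_i=U_i=i/n$. Chebyshev's inequality and monotonicity give C2 with
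\[
\bar E_k(\vartheta,w)=e^{-w}\vartheta^{k+1}/(k+1),
\]
so that $g(t,w)=(t-w)/2$ for $0<w<t$. All the assumptions of LXY hold. For $0<\vartheta_1=\vartheta_2=\vartheta<t_1<t_2$ and $v=\vartheta\wedge(t_1-w)$, the difference \eqref{diff} is
\[
\frac{t_2-t_1}4\int_0^{t_1}e^{-w}\,v\,(t_1-w-v)\,dw>0 .
\]
So the printed formula cannot hold in full generality, and \eqref{cov} is the covariance with which the theorem must be stated. The discrepancy arises because the centering $g(t,w)$ moves with $t$, so that the centered score need not be a martingale in $t$.

\section{Discussion}

The model enters the proof only through \eqref{identity}, and only when $f_i(w)$ is a nonrandom function of $(i,U_i,Z_i,w)$ that vanishes for $U_i+w>\tau$. One may instead start from the calendar time description in Section 2.2 of LXY. There the $N_i((t-U_i)^+)$ form a multivariate counting process with compensators $\Lambda_i((t-U_i)^+)$, and entry times and covariates are predictable. For such $f$, the variable in \eqref{identity} is then the terminal value of a bounded Dol\'eans-Dade exponential martingale. The proof therefore covers that formulation as well.

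Small risk sets need no separate treatment. This matters because the jumps of $\bar Z_n(t,\cdot)$ can add up to order $\log n$, whereas the integrations by parts in LXY use a fixed bound on its total variation. Measuring the noise by the observed compensator removes the need for such a bound.

We have kept the setting of LXY, with bounded covariates and a fixed study period. Their results on estimation, which are derived from the score theorem, are not revisited here.

\section*{Appendix}

\subsection*{A1: Proof of Lemma \ref{freeze}}

For $s=(a,x,t)\in[0,1]^3$, let
\[
A_s=\{(i,w):\ i\le na,\ 0<w\le x,\ U_i+w\le t\}.
\]
These sets increase with each coordinate of $s$. Let $b_i$ be either the constant $1$ or a fixed coordinate of $Z_i$, and put
\[
X^b(s)=\frac1{\sqrt n}\sum_ib_i\int I_{A_s}(i,w)\,dM_i(w),\qquad
\mu(A)=\frac1n\sum_i\int I_A(i,w)\,d\Lambda_i(w).
\]
The random pseudometric $d(s,s')=\mu(A_s\triangle A_{s'})$ satisfies
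\begin{equation}\label{lip}
d(s,s')\le c\,(|s-s'|+1/n),
\end{equation}
because every $\Lambda_i$ has density at most $c$. We need one bound on the noise, which is proved in A2.

\begin{proposition}\label{holder}
There are random variables $L_n$ with $EL_n\le c$ such that, for all $s,s'$ and all $p+1$ choices of $b$,
\[
|X^b(s)-X^b(s')|\le cL_n\{d(s,s')+1/n\}^{1/3}.
\]
\end{proposition}

\begin{proof}[Proof of Lemma \ref{freeze}]
We work with one coordinate of the covariate at a time. The argument is pathwise. Let $F=X^Z(R(\vartheta)/n,1,t)$, and let $H$ be the signed measure with $H((0,x])=X^1(R(\vartheta)/n,x,t)$. Define $F'$ and $H'$ in the same way from $(t',\vartheta')$. For any interval $B=(x,x']$ in $(0,1]$, Proposition \ref{holder} gives
\begin{equation}\label{strip}
|H(B)|\le cL_n\Big\{\int_BS_{n,0}(t-w,w)\,dw+\frac1n\Big\}^{1/3}.
\end{equation}
Write $w_j=j/m$ and $B_j=(w_j,w_{j+1}]$ for $0\le j<m$, and let $\eta=\epsilon_n+\omega(\delta)\ge1/n$. Since $\xi_n(t,\vartheta)=F-\int\bar Z_n(t,w)H(dw)$,
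\begin{align*}
\xi_n(t,\vartheta)-\xi_{n,m}(t',\vartheta')
={}&\int[\bar Z_n(t,w^-)-\bar Z_n(t,w)]\,H(dw)\\
&+\sum_j[g(t',w_j)-\bar Z_n(t,w_j)]\,H(B_j)\\
&+\Big\{F-F'+\sum_jg(t',w_j)[H'(B_j)-H(B_j)]\Big\}.
\end{align*}

For the first term, order the subjects by their follow-up times $\tilde T_i\wedge(t-U_i)$, with values $y_1\ge\dots\ge y_n$ and ties broken arbitrarily. Let $z_k$ be the $r$-weighted mean of the first $k$ covariates in this order, and let $z_0=0$. Then
\[
|z_k-z_{k-1}|\le c/k,\qquad \bar Z_n(t,w)=\sum_k(z_k-z_{k-1})I(w\le y_k)\quad(w\ge0).
\]
So the first term equals $\sum_k(z_k-z_{k-1})H(J_k)$, where $J_k=\{w\in(0,1]:w^-\le y_k<w\}$. The set $J_k$ is empty or is the interval from $y_k$ to the next grid point. Its length is at most $1/m$, and on it fewer than $k$ subjects are at risk. By \eqref{strip}, the first term is bounded in absolute value by
\[
cL_n\sum_{k=1}^n\frac1k\Big(\frac k{nm}+\frac1n\Big)^{1/3}\le cL_n\big(m^{-1/3}+n^{-1/3}\log n\big).
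\]

In the second term, the summand with $j=0$ is at most $cL_n(1/m+1/n)^{1/3}$ in absolute value, by \eqref{strip}. For $j\ge1$, abbreviate
\[
S_k=S_{n,k}(t-w_j,w_j),\qquad E_k=\bar E_k(t'-w_j,w_j),\qquad g=g(t',w_j).
\]
Then $|S_k-E_k|\le\eta$ and $E_1=gE_0$. The difference $\Delta=|g-\bar Z_n(t,w_j)|$ satisfies
\[
\Delta\le1,\qquad \Delta S_0=|(S_1-E_1)-g(S_0-E_0)|\le2\eta,
\]
even if $S_0$ or $E_0$ is zero. Since $S_{n,0}(t-w,w)\le S_0$ on $B_j$ and $\Delta^3\le\Delta$, \eqref{strip} gives
\[
\Delta\,|H(B_j)|\le cL_n(\Delta S_0+1/n)^{1/3}\le cL_n\eta^{1/3}.
\]

For the third term, the numbers $v=\vartheta\wedge(t-w)$ and $v'=\vartheta'\wedge(t'-w)$ differ by at most $\delta$. Hence, for every $x$, the $d$-distance between $(R(\vartheta)/n,x,t)$ and $(R(\vartheta')/n,x,t')$ is
\[
\int_0^x|S_{n,0}(v,w)-S_{n,0}(v',w)|\,\lambda_0(w)\,dw\le c\eta .
\]
By Proposition \ref{holder}, $|F-F'|$ and each $|H'(B_j)-H(B_j)|$ are at most $cL_n\eta^{1/3}$. Adding the three bounds gives \eqref{key}.
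\end{proof}

\subsection*{A2: Proof of Proposition \ref{holder}}

\begin{proof}
It suffices to treat one choice of $b$ and then add the resulting variables $L_n$. Write $X=X^b$ and $\ell=\lfloor\log_2n\rfloor$. Let $\Pi_j$ be the grid of mesh $2^{-j}$ in $[0,1]^3$, so that $|\Pi_j|^2\le64\cdot2^{6j}$. Define
\[
L_n=\sum_{j=0}^{\ell}2^{-7j}\sum_{s,s'\in\Pi_j}\exp\big\{2^{j/2}[X(s)-X(s')]-2^jd(s,s')\big\}.
\]
Lemma \ref{exp}(a), applied to $f=2^{j/2}b\,(I_{A_s}-I_{A_{s'}})$, shows that each exponential has mean at most one. Thus $EL_n\le128$. Also $L_n\ge1$, and $L_n$ exceeds each of its terms. Taking logarithms, we obtain for $j\le\ell$ and $s,s'\in\Pi_j$
\begin{equation}\label{grid}
|X(s)-X(s')|\le2^{-j/2}\{2^jd(s,s')+5j+\log L_n\}\le cL_n2^{-j/3}\{1+2^jd(s,s')\}.
\end{equation}

For an arbitrary $s$, let $s_j$ be $s$ rounded down to $\Pi_j$, and let $\bar s$ be $s$ rounded up to $\Pi_\ell$. The function $s\mapsto X(s)+\sqrt n\,\mu(A_s)$ is nondecreasing in each coordinate, because $0\le b_i\le1$. Hence
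\[
|X(s)-X(s_\ell)|\le|X(\bar s)-X(s_\ell)|+\sqrt n\,d(s_\ell,\bar s)\le cL_n2^{-\ell/3},
\]
by \eqref{lip} and \eqref{grid}. The same two inequalities give $|X(s_{j+1})-X(s_j)|\le cL_n2^{-j/3}$ for $j<\ell$. Summing the geometric series,
\begin{equation}\label{chain}
|X(s)-X(s_j)|\le cL_n2^{-j/3}\qquad(0\le j\le\ell).
\end{equation}

Finally, given $s$ and $s'$, let $\rho=d(s,s')+1/n$, which lies in $[1/n,c]$. Choose $0\le j\le\ell$ with $\rho/c\le2^{-j}\le2\rho$. Then $d(s_j,s'_j)\le c2^{-j}$ by \eqref{lip} and the triangle inequality. Applying \eqref{chain} to $s$ and $s'$, and \eqref{grid} to $s_j$ and $s'_j$, gives $|X(s)-X(s')|\le cL_n\rho^{1/3}$.
\end{proof}

\section*{References}
\begingroup
\small
\setlength{\parindent}{0pt}
\setlength{\parskip}{3pt}

Andersen, P. K. and Gill, R. D. (1982). Cox's regression model for counting processes: a large sample study. \emph{Ann. Statist.} \textbf{10}, 1100--1120.

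Bilias, Y., Gu, M. and Ying, Z. (1997). Towards a general asymptotic theory for Cox model with staggered entry. \emph{Ann. Statist.} \textbf{25}, 662--682.

Billingsley, P. (1968). \emph{Convergence of Probability Measures}. Wiley, New York.

Cox, D. R. (1972). Regression models and life-tables. \emph{J. R. Statist. Soc. B} \textbf{34}, 187--220.

Cox, D. R. (1975). Partial likelihood. \emph{Biometrika} \textbf{62}, 269--276.

Curtiss, J. H. (1942). A note on the theory of moment generating functions. \emph{Ann. Math. Statist.} \textbf{13}, 430--433.

de la Pe\~na, V. H., Klass, M. J. and Lai, T. L. (2004). Self-normalized processes: exponential inequalities, moment bounds and iterated logarithm laws. \emph{Ann. Probab.} \textbf{32}, 1902--1933.

Gu, M. G. and Lai, T. L. (1991). Weak convergence of time-sequential censored rank statistics with applications to sequential testing in clinical trials. \emph{Ann. Statist.} \textbf{19}, 1403--1433.

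Kim, K. and Tsiatis, A. A. (2020). Independent increments in group sequential tests: a review. \emph{SORT} \textbf{44}, 223--264.

Luo, X., Xu, G. and Ying, Z. (2013). Sequential analysis of the Cox model under response dependent allocation. \emph{Statist. Sinica} \textbf{23}, 1761--1774. arXiv:1106.2790.

Nishiyama, Y. (2000). Weak convergence of some classes of martingales with jumps. \emph{Ann. Probab.} \textbf{28}, 685--712.

Sellke, T. and Siegmund, D. (1983). Sequential analysis of the proportional hazards model. \emph{Biometrika} \textbf{70}, 315--326.

Slud, E. V. (1984). Sequential linear rank tests for two-sample censored survival data. \emph{Ann. Statist.} \textbf{12}, 551--571.

van de Geer, S. (1995). Exponential inequalities for martingales, with application to maximum likelihood estimation for counting processes. \emph{Ann. Statist.} \textbf{23}, 1779--1801.

van der Vaart, A. W. and Wellner, J. A. (1996). \emph{Weak Convergence and Empirical Processes}. Springer, New York.

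Xu, Y., Lu, W. and Song, R. (2026). Online survival analysis: a bandit approach under Cox PH model. arXiv:2604.20296.

Zhang, L. and Rosenberger, W. F. (2007). Response-adaptive randomization for survival trials: the parametric approach. \emph{Appl. Statist.} \textbf{56}, 153--165.

Zhu, H. and Hu, F. (2010). Sequential monitoring of response-adaptive randomized clinical trials. \emph{Ann. Statist.} \textbf{38}, 2218--2241.

\endgroup
\end{document}
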